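\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=0.9in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\newtheorem*{conj}{Conjecture}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Err}{\mathrm{Err}}

\begin{document}
\title{The error of conservative-update sketches on arbitrary streams}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the error of the Count-Min sketch with conservative update on arbitrary streams, to first order as the number $k$ of hash functions grows. With $kw$ counters, the estimate of a key that is absent from the stream is asymptotically the number of decrement rounds of a Misra--Gries summary with about $w\ln k$ counters. This holds for all frequencies and all arrival orders. It follows that conservative update improves the worst-case error of Count-Min by a factor of order $\ln k$. We also settle the conjecture of Ben Mazziane and Marfoq that a stream of distinct keys maximizes the expected error: it is false as stated, and it holds up to a factor $1+o(1)$ for long streams as $k\to\infty$ with $w\ge2$. Finally, we prove a tail bound with the optimal exponent and a bound that holds at all times along an infinite stream.
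\end{abstract}

\tableofcontents

\section{Introduction}

Network monitors, caches and text-processing systems often need to count the occurrences of keys in a stream while holding far fewer counters than there are keys. The Count-Min sketch \cite{CM} does this with $m=kw$ counters. Each key $x$ is hashed to a set $h(x)$ of $k$ counters. An arrival of $x$ increments all of them, and a query for $x$ returns the smallest. After $N$ arrivals, the overestimate $\Err_x$ satisfies
\begin{equation}\label{eq:CM}
\PP\Big(\Err_x>\frac{N}{yw}\Big)\le y^{k},\qquad y>0 .
\end{equation}
For $y>1$ no useful bound is possible, since on a long stream of distinct keys every counter is close to $N/w$. Thus, for a given $w$, additional hash functions do not bring the worst-case error of Count-Min below $N/w$.

\emph{Conservative update} was introduced by Estan and Varghese \cite{EV}, and appears in \cite{CMat} under the name minimal increase. An arrival of $x$ now increments only those counters of $h(x)$ that have the smallest value. The estimate still never falls below the true count, and it never exceeds the Count-Min estimate, so \eqref{eq:CM} remains valid. The rule is widely used because its observed error is smaller. Quantifying the gain has proved difficult. The table is no longer a linear function of the frequencies, it depends on the order of arrivals, and a key that returns meets a table that its own hash values have helped to shape. For arbitrary streams, the only explicit guarantees we know of are those inherited from Count-Min.

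Simulations by Bianchi, Duffy, Leith and Shneer \cite{BDLS} indicate that all infrequent keys receive about the same estimate, called the \emph{error floor}, and that this floor is highest when every arrival uses fresh random counters. Ben Mazziane and Marfoq made the second observation precise.

\begin{conj}[{\cite[Conjecture 4.1]{BM}}]
Let the sets $h(x)$ be independent uniform $k$-subsets of the $m$ counters. For every stream of length $N$ and every key, the expected error is at most that of an absent key after $N$ distinct keys.
\end{conj}

In this paper we describe the error floor of every stream by a deterministic quantity. Put the arrivals into a buffer, and whenever the buffer contains $b$ distinct keys, remove one arrival of each. This is the algorithm of Misra and Gries \cite{MG}. Let $\Delta_b$ be the number of such removal rounds, and put
\begin{equation}\label{eq:beta}
a=-\ln(1-1/w),\qquad \beta=\frac{\ln k}{a}.
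\end{equation}
For $w\ge 2$ we have $\frac12 w\ln k\le\beta\le w\ln k$, and $\beta\sim w\ln k$ as $w\to\infty$. Our results are as follows.

\begin{itemize}
\item Theorem~\ref{thm:main} shows that on every stream the error floor lies between $(1-o(1))\Delta_{(1+o(1))\beta}$ and $(1+o(1))\Delta_{(1-o(1))\beta}$, with high probability as $k\to\infty$.
\item Theorem~\ref{thm:tail} is a non-asymptotic tail bound for every key. For large $k$ and $w$ it replaces $y^k$ in \eqref{eq:CM} by $(1-e^{-y}+o(1))^k$, for every $y>0$. No update rule that avoids underestimates has a better exponent. Theorem~\ref{thm:anytime} is a time-uniform version.
\item Theorem~\ref{thm:conj} settles the conjecture. A periodic stream of four keys refutes it. On the other hand, for long streams the worst-case expected error is $(1+o(1))N/\beta$, and distinct keys attain this value.
\end{itemize}

Section~\ref{sec:main} states the main results and Section~\ref{sec:app} gives applications and a lower bound. Section~\ref{sec:outline} explains the method, and Section~\ref{sec:concl} lists the remaining questions. The proofs follow.

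\subsection{Related results}

Bianchi et al.\ \cite{BDLS} computed the growth of the counters under fresh random hash values from a fluid approximation, which they validated by simulation. For the same process, Ben Mazziane and Marfoq \cite{BM} found the exact growth rate when $k=m-1$ and gave numerically computable bounds in general. They also proved that, on any stream, absent keys have the largest expected error. Einziger and Friedman \cite{EF} modelled the sketch as a stack of Bloom filters and obtained recursive estimates. Our decomposition into levels is an exact form of their picture.

Other work assumes a random stream. Ben Mazziane, Alouf and Neglia \cite{BAN} gave bounds for i.i.d.\ streams that explain why frequent keys have almost no error. As noted in \cite{BM,FK2}, these bounds do not capture the gain for infrequent keys. Fusy and Kucherov \cite{FK1} showed that for equally likely keys the relative error vanishes when the number of keys is below the peelability threshold of the hash hypergraph. Our results place no restriction on the number of keys, their frequencies or their order.

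The Misra--Gries summary is equivalent to Space-Saving \cite{MAE}; see \cite{ACH}. Bounds in terms of the mass outside the most frequent keys are proved for these summaries in \cite{BICS}, and for Count-Min in \cite{CM2}.

\section{Main results}\label{sec:main}

\subsection{Preliminaries}

Let $V$ be a set of $m$ counters, let $k\ge2$, and put $w=m/k$.

\begin{assumption}[Hashing]\label{ass}
The stream $x_1,x_2,\ldots$ is fixed in advance. The sets $h(x)\subset V$ are independent across keys and follow one of two layouts.
\begin{itemize}
\item Rows: $V$ consists of $k$ rows of $w$ counters, and $h(x)$ contains one uniform counter from each row, chosen independently.
\item Single array: $h(x)$ is a uniform $k$-subset of $V$.
\end{itemize}
Except in Theorem~\ref{thm:conj}(ii), we assume $w\ge2$.
\end{assumption}

The table starts at $c_0=0$. The arrival at time $t$ has \emph{level} $\lambda(t)=1+\min_{v\in h(x_t)}c_{t-1}(v)$, and the update is
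\begin{equation}\label{eq:CU}
c_t(v)=\max\{c_{t-1}(v),\lambda(t)\}\ \text{ for } v\in h(x_t),\qquad c_t(v)=c_{t-1}(v)\ \text{ otherwise}.
\end{equation}
Let $f_x(t)$ be the number of arrivals of $x$ up to time $t$. The error is
\[
\Err_x(t)=\min_{v\in h(x)}c_t(v)-f_x(t)\ge0 .
\]
For a stream of length $N$ we write $\Err_x=\Err_x(N)$.

Let $\Phi_x(t)$ be the error that $x$ would have at time $t$ if all its own arrivals were skipped. The update \eqref{eq:CU} is monotone in the table, commutes with adding a constant to all counters, and raises each counter by $0$ or $1$. By induction, skipping the arrivals of $x$ lowers each counter by an amount between $0$ and $f_x(t)$. Hence
\begin{equation}\label{eq:absent}
\Phi_x(t)-f_x(t)\le \Err_x(t)\le\Phi_x(t);
\end{equation}
compare \cite[Proposition 4.1]{BM}. This reduces our task to the study of absent keys.

A \emph{buffer} receives arrivals and removes them in \emph{rounds}. At each time step, any rounds take place after the new arrival has been received. A round removes at most one arrival of each key. It is \emph{full} if it removes the oldest arrival of every key present. The \emph{Misra--Gries buffer with threshold $b$} performs a full round whenever it contains $b$ distinct keys. The $b$ arrivals removed in one of its rounds form a \emph{group}. We write $\Delta_b(t)$ for its number of rounds up to time $t$, and $\Delta_b=\Delta_b(N)$.

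Let $r_\ell$ be the number of arrivals that do not belong to the $\ell$ most frequent keys. Each group contains at least $b-\ell$ of these arrivals. Also, at the end of the stream all arrivals have been removed, except for those of at most $b-1$ keys. This gives the standard bounds
\begin{equation}\label{eq:residual}
\frac{r_{b-1}}{b}\le\Delta_b\le\frac{r_\ell}{b-\ell},\qquad 0\le \ell<b .
\end{equation}
Combining them, we get
\begin{equation}\label{eq:twosizes}
\Delta_D\le\frac{b\,\Delta_b}{D-b+1},\qquad 1\le b\le D .
\end{equation}

\subsection{The error floor of an arbitrary stream}

\begin{thm}\label{thm:main}
For every $\eta\in(0,1)$ there is $k_0$ such that, for all $k\ge k_0$, all $w\ge 2$, every finite stream and every key $x$ absent from it,
\[
\PP\Big((1-\eta)\,\Delta_{\lceil(1+\eta)\beta\rceil}\le \Err_x\le(1+\eta)\,\Delta_{\lfloor(1-\eta)\beta\rfloor}\Big)\ge1-\eta .
\]
\end{thm}

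\emph{On the capacity $\beta$.} A fixed set of $b$ keys misses a given counter with probability $e^{-ab}$. It therefore misses $ke^{-ab}$ of the counters of a new key on average, and this number equals one at $b=\beta$. So $\beta$ is the number of keys that saturates a Bloom filter with the same hash functions.

\emph{On uniformity.} The threshold $k_0$ depends only on $\eta$. The stream may be arbitrarily long compared with $k$ and $w$, so the theorem does not follow from a union bound over arrivals or keys. A conservative update with integer weight $W$ is the same as $W$ consecutive unit updates, so weighted streams are covered too.

\emph{On the size of $k$.} The improvement over \eqref{eq:CM} is established for large $k$. The explicit constants below require $k>10^4$, and we have not tried to optimize them.

\subsection{Explicit tail and time-uniform bounds}

The next bound applies to every key, whether or not it occurs in the stream.

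\begin{thm}\label{thm:tail}
Let $B\ge1$ be an integer, let $q=(1-1/w)^B$, and let $\varepsilon\in(0,1/4]$ satisfy
\begin{equation}\label{eq:cond}
\varepsilon^2kq\ge16\ln^2k .
\end{equation}
Then, for every finite stream and every key $x$,
\[
\PP\Big(\Err_x>(1+k^{-2})\min_{0\le \ell\le B}\frac{r_\ell}{B+1-\ell}\Big)\le\big(1-(1-2\varepsilon)q\big)^k+e^{-\varepsilon^2mq/8}.
\]
For $\varepsilon=1/4$ the right-hand side is at most $2e^{-kq/64}$.
\end{thm}

A sketch is usually queried while the stream is still running. A guarantee for all times costs only an iterated logarithm in the confidence term.

\begin{thm}\label{thm:anytime}
Fix an infinite stream, a key $x$ and $\delta\in(0,1)$. Put
\[
Z(t)=1400\big(\ln(1/\delta)+\ln\ln(et)+\ln^2k\big).
\]
With probability at least $1-\delta$,
\[
\Err_x(t)\le\frac{a\,t}{\ln\big(k/Z(t)\big)}\qquad\text{for all $t\ge1$ such that $Z(t)<k$}.
\]
\end{thm}

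\section{Applications}\label{sec:app}

\subsection{The worst-case stream}

Let $\mathsf W(N)$ be the supremum of $\EE\,\Err_x$ over all keys $x$ and all streams of length $N$. Let $\mathsf D(N)$ be the expected error of an absent key after $N$ distinct keys. The conjecture of \cite{BM} asserts that $\mathsf W(N)=\mathsf D(N)$ in the single-array layout.

\begin{thm}\label{thm:conj}
(i) In both layouts, if $k\to\infty$ and $N/\beta\to\infty$, then uniformly in $w\ge2$,
\[
\mathsf W(N)=(1+o(1))\frac N\beta\qquad\text{and}\qquad \mathsf D(N)=(1+o(1))\frac N\beta .
\]
(ii) In the single-array layout with $m=50$ and $k=48$,
\[
\limsup_{N\to\infty}\frac{\mathsf D(N)}N<0.483<0.487<\liminf_{N\to\infty}\frac{\mathsf W(N)}N .
\]
In particular, the conjecture is false.
\end{thm}

In the regime of part (i), Chernoff's bound shows that Count-Min has error $(1+o(1))N/w$ on distinct keys. Conservative update therefore gains a factor asymptotic to $\beta/w$, which is about $\ln k$ for large $w$. The mechanism in part (ii) is that a periodic stream can settle into a phase in which a given hash collision no longer slows the counters. A stream of distinct keys keeps meeting new collisions.

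\subsection{Streams with a long tail}

In general $\Delta_b$ depends on the order of arrivals. This dependence disappears to first order when most of the residual mass is carried by rare keys.

\begin{corollary}\label{cor:flat}
Let $k\to\infty$ and put $r=r_{\lceil2\beta\rceil}$. Suppose that $r>0$ and that $r_{\lfloor\eta\beta\rfloor}/r\to1$ for every fixed $\eta\in(0,1)$. Then, for any order of arrivals and any absent key $x$, we have $\beta\,\Err_x/r\to1$ in probability.
\end{corollary}

For example, take Zipf frequencies $\lfloor F/i\rfloor$ for $1\le i\le M$, where $F\ge M$ and $M/\beta\to\infty$. Then $r_\ell=F\ln(M/\ell)+O(F)$ for $1\le\ell\le M$, and the error floor is $(1+o(1))F\ln(M/\beta)/\beta$ in every order.

\subsection{Multistage filters and a lower bound}

Any table whose minimum estimate never underestimates must satisfy
\begin{equation}\label{eq:onesided}
c_t(v)\ge f_z(t)\qquad\text{for all keys $z$ and all } v\in h(z).
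\end{equation}
This property alone limits the accuracy, however the table is computed.

\begin{prop}\label{prop:lower}
Consider any table satisfying \eqref{eq:onesided} in the row layout. Let $B,n\ge1$ be integers, let $q=(1-1/w)^B$, and let $x$ be an absent key.

(i) If the stream consists of $B$ keys of equal frequency, then $\PP(\Err_x\ge N/B)\ge(1-q)^k$.

(ii) There is a stream of length less than $T=2Bk^n$ on which
\[
\PP\big(\exists\, t\ge1:\ \Err_x(t)\ge(1-1/k)\,t/B\big)\ge1-\big(1-(1-q)^k\big)^n .
\]
\end{prop}

For $q,\delta\le1/2$, the probability in (ii) exceeds $\delta$ as soon as $2kq\le\ln(n/(2\delta))$. Moreover, $\ln n\ge\ln\ln T-\ln(3\ln k)$ when $B\le k^n$. A guarantee that holds up to time $T$ must therefore pay for both $\ln(1/\delta)$ and $\ln\ln T$, as Theorem~\ref{thm:anytime} does.

The multistage filter of \cite{EV} reports a key when its estimate exceeds a threshold. We obtain the exact worst-case exponent for a false report of an absent key.

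\begin{corollary}\label{cor:exp}
Fix $y>0$ and use conservative update in the row layout. As $k,w\to\infty$,
\[
\frac1k\ln\,\sup\,\PP\Big(\Err_x>\frac N{yw}\Big)\longrightarrow\ln(1-e^{-y}),
\]
where the supremum is over all finite streams and all keys. The limit is the same if only absent keys are allowed, and no table satisfying \eqref{eq:onesided} has a smaller exponent.
\end{corollary}

For Count-Min and $y>1$, the same supremum equals $1$.

\section{Outline of the argument}\label{sec:outline}

The counters with value at least $i$ are exactly those covered by the keys that have had an arrival of level $i$. Each level is thus a Bloom filter, and each arrival is stored in exactly one level. If the keys in a level were independent of the hash functions, the level would saturate after about $\beta$ arrivals. However, the dynamics select these keys according to their hash values. Among the keys of a long stream one can typically find about $w$ that cover almost every counter, so a union bound over all possible selections gives nothing.

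We restrict the selection by running, in the analysis only, a Misra--Gries buffer with a threshold $D$ much larger than $\beta$. Its contents do not depend on the hash functions. Suppose it removes an arrival whose level is not yet saturated. The key of that arrival must then avoid all the lowest counters of the table. But among $D$ given keys, at most about $\beta$ can avoid any one large set of counters. Hence almost every arrival is still in the buffer when its level saturates. Each level is therefore drawn, with few exceptions, from a pool of only $D$ keys, and a union bound over subsets of this pool is affordable.

It follows that the unsaturated levels behave like a buffer that holds at most about $\beta$ keys and removes about $\beta$ arrivals whenever a level saturates. A comparison lemma shows that such a buffer performs about as many rounds as the Misra--Gries buffer of the same size. Pools with atypical hash values are counted in expectation, which is why the length of the stream plays no role.

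\section{Conclusion and discussion}\label{sec:concl}

For large $k$, a conservative-update sketch has the error floor of a Misra--Gries summary of size $\beta$, although it stores no keys. Three questions remain.

\begin{itemize}
\item \textbf{Few hash functions.} We do not determine the worst-case constant for a fixed small $k$, the usual case in practice. Our counterexample has $k$ close to $m$, so it leaves open whether distinct keys are exactly extremal when $k$ is fixed and $w\to\infty$.
\item \textbf{The term $\ln^2k$.} In Theorems~\ref{thm:tail} and~\ref{thm:anytime} this term pays for the union bound within a pool. It has no counterpart in Proposition~\ref{prop:lower}.
\item \textbf{Limited independence.} In the row layout, \eqref{eq:CM} needs only pairwise independence within rows. Like \cite{BDLS,BM,FK1}, we assume ideal hashing.
\end{itemize}

\section{Proof of Theorem \ref{thm:main}}

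We say that a key $z$ \emph{avoids} a set $U\subset V$ if $h(z)\cap U=\emptyset$. In both layouts, the indicators $\mathbf 1\{v\in h(z)\}$, indexed by all pairs $(v,z)$, have mean $1/w$ and are negatively associated. Functions of disjoint subfamilies that are all increasing, or all decreasing, are again negatively associated. For such variables the joint upper and lower tail probabilities are at most the products of the marginal ones, and Chernoff's bounds hold; see \cite{JP,DR}. We will use
\begin{equation}\label{eq:avoid}
\PP(z\text{ avoids }U)\le\min\big\{e^{-a|U|},\ (1-|U|/m)^k\big\}.
\end{equation}
The first bound follows from negative association. The second follows from the AM--GM inequality for rows, and from the formula $\prod_{j<k}(1-|U|/(m-j))_+$ for a single array.

We begin with the comparison between buffers.

\begin{lemma}\label{lem:compare}
Buffer I receives a subset of the arrivals and performs only full rounds. Let $G(t)$ count its rounds up to time $t$ that remove at least $b$ arrivals. Buffer II receives all arrivals and contains fewer than $b$ keys at the end of every step. Let $\rho(t)$ count its rounds up to time $t$. If $n^{\rm I}_z(t)$ and $n^{\rm II}_z(t)$ are the numbers of arrivals of $z$ held at the end of step $t$, then
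\[
G(t)\le\rho(t)\qquad\text{and}\qquad n^{\rm I}_z(t)+G(t)\le n^{\rm II}_z(t)+\rho(t)\quad\text{for every key }z .
\]
\end{lemma}

The Misra--Gries buffer with threshold $b$ can play either role.

\begin{proof}
We use induction on $t$. Adding the new arrival and performing the rounds of buffer II preserves both inequalities. So does a round of buffer I that is not counted by $G$. Just before a counted round, buffer I contains at least $b$ keys, and one of them is absent from buffer II. The inequality for that key gives $G+1\le\rho$. The round leaves $n^{\rm I}_z+G$ unchanged for the keys present in buffer I. For all other keys it raises this sum to $G+1\le\rho$.
\end{proof}

\subsection{Step 1: Localization}

Fix integers $1\le R\le m$ and $1\le A\le D$. For $i\ge1$ put $U_i(t)=\{v:c_t(v)<i\}$. A counter moves from $i-1$ to $i$ only at an arrival of level $i$. After such an arrival, all counters of its key are at least $i$. Therefore
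\begin{equation}\label{eq:levels}
U_i(t)=V\setminus\bigcup_{s\le t:\ \lambda(s)=i}h(x_s).
\end{equation}
Also, the successive arrivals of one key have strictly increasing levels. Define
\[
\tau_i=\inf\{t\le N:|U_i(t)|<R\},\qquad L(t)=\#\{i\ge1:\tau_i\le t\},\qquad L=L(N),
\]
with $\inf\emptyset=\infty$ and $\tau_0=0$. An arrival changes only the set $U_i$ of its own level, so the finite times $\tau_i$ are strictly increasing. The number $L(t)$ is the $R$-th smallest value in the table $c_t$. Call the arrival $s$ \emph{late} if $s>\tau_{\lambda(s)}$. Each arrival of level $i$ removes a counter from $U_i$, so every level has fewer than $R$ late arrivals.

Run the Misra--Gries buffer with threshold $D$, and put $J=\Delta_D$. For $j\le J$, let $t_j$ be the time of its $j$-th round and let $P_j$ be the set of keys in the $j$-th group. Let $P_{J+1}$ be the set of keys left at the end, and put $t_{J+1}=\infty$. We call these sets \emph{pools}. They are deterministic and have at most $D$ elements.

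We will declare certain pools \emph{good}, and the others bad. A good pool will always have the property that
\begin{equation}\label{eq:good}
\text{every set of $R$ counters is avoided by at most $A$ keys of the pool.}
\end{equation}
By \eqref{eq:avoid} and a union bound, a given pool violates \eqref{eq:good} with probability at most
\begin{equation}\label{eq:goodprob}
\exp\Big(R\ln\frac{em}R+A\ln\frac{eD}A-aRA\Big).
\end{equation}
Let $\Omega$ be the event that $P_{J+1}$ is good and at most $AJ/D$ of the other pools are bad. If each pool is bad with probability at most $p$, Markov's inequality gives
\begin{equation}\label{eq:Omega}
\PP(\Omega^c)\le p+pD/A\le2pD/A .
\end{equation}

\begin{lemma}\label{lem:local}
On $\Omega$ there is a set $\mathcal E$ of at most $2A\Delta_D$ arrivals with the following property. Call an arrival \emph{regular} if it is neither late nor in $\mathcal E$. Then, for every $t\le N$:

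(a) the keys of the regular arrivals $s\le t$ with $\tau_{\lambda(s)}\ge t$ lie in a single good pool;

(b) the regular arrivals $s\le t$ with $\tau_{\lambda(s)}>t$ have at most $A$ distinct keys.
\end{lemma}

\begin{proof}
If $s\le t<\tau_{\lambda(s)}$, then $\lambda(s)\ge L(t)+1$. Hence
\begin{equation}\label{eq:key}
x_s\text{ avoids }U_{L(t)+1}(t),\text{ which has at least $R$ elements.}
\end{equation}
Let $\mathcal E$ consist of all arrivals in groups whose pool is bad, together with all arrivals $s$ that the Misra--Gries buffer removes before time $\tau_{\lambda(s)}$. On $\Omega$, the bad groups contribute at most $AJ$ arrivals. By \eqref{eq:key} at $t=t_j$ and by \eqref{eq:good}, each good group contributes at most $A$. So $|\mathcal E|\le2AJ$.

For (a), let $j$ be the least index such that $P_j$ is good and $t_j\ge t$. It exists because $P_{J+1}$ is good. An arrival $s$ as in (a) is either never removed, or is removed in a round $j'$ with $P_{j'}$ good and $t_{j'}\ge\tau_{\lambda(s)}\ge t$. In the second case $j'\ge j$. Since $s\le t\le t_j$, the arrival is in the buffer just before round $j$, or at the end of the stream if $j=J+1$. Thus $x_s\in P_j$. Part (b) follows from (a), \eqref{eq:key} and \eqref{eq:good}.
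\end{proof}

On $\Omega$, define the \emph{level buffer} as follows. It receives the regular arrivals, and at each finite time $\tau_i$, $i\ge1$, it performs a round that removes those of level $i$. It has performed $L(t)$ rounds by time $t$. By Lemma~\ref{lem:local}(b), it contains at most $A$ keys at the end of every step.

\subsection{Step 2: Upper bound}

\begin{lemma}\label{lem:thick}
Let $B,q,\varepsilon$ be as in Theorem~\ref{thm:tail}, and take
\[
R=\lceil(1-2\varepsilon)mq\rceil,\qquad A=\lceil\beta\rceil,\qquad D=k^2m .
\]
Call a pool good if it satisfies \eqref{eq:good} and every set of at most $B$ of its keys leaves at least $(1-\varepsilon)mq$ counters uncovered. Then $\PP(\Omega^c)\le e^{-\varepsilon^2mq/8}$. On $\Omega$, for every $1\le b\le B+1$, all but at most $k^{-2}\Delta_b$ of the levels $1,\ldots,L$ have at least $B+1$ regular arrivals.
\end{lemma}

\begin{proof}
Condition \eqref{eq:cond} gives $kq\ge256\ln^2k$. Hence
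\[
\ln k\ge4,\qquad B\le\beta\le w\ln k,\qquad w\le A\le2w\ln k,\qquad R\ge mq/2\ge128w\ln^2k .
\]
It follows that $\ln(em/R)\le\ln k-3\le aA-3$ and that $A\ln(eD/A)\le8w\ln^2k\le R$. So \eqref{eq:goodprob} is at most $e^{-2R}\le e^{-mq}$.

A fixed set of at most $B$ keys leaves at least $mq$ counters uncovered in expectation. By Chernoff's bound, it leaves fewer than $(1-\varepsilon)mq$ with probability at most $e^{-\varepsilon^2mq/2}$. In a pool $P$ it suffices to check the subsets of size $\min\{B,|P|\}$. The logarithm of their number is at most
\[
B\ln\frac{eD}B\le w\ln k\cdot\ln\frac{ek^3}{\ln k}\le3w\ln^2k\le\frac{\varepsilon^2mq}4 .
\]
Thus a pool is bad with probability at most $2e^{-\varepsilon^2mq/4}$. By \eqref{eq:Omega},
\[
\PP(\Omega^c)\le4k^3e^{-\varepsilon^2mq/4}\le e^{-\varepsilon^2mq/8},
\]
because $\varepsilon^2mq/8\ge4\ln^2k\ge\ln(4k^3)$.

Now work on $\Omega$, and suppose that a level $i\le L$ has at most $B$ regular arrivals. By Lemma~\ref{lem:local}(a) at $t=\tau_i$, their keys leave at least $(1-\varepsilon)mq$ counters uncovered. But $|U_i(\tau_i)|\le R-1<(1-2\varepsilon)mq$. By \eqref{eq:levels}, more than $\varepsilon mq/k=\varepsilon wq$ arrivals of level $i$ belong to $\mathcal E$. Since $\varepsilon q\ge64\ln^2k/k$, the number of such levels is at most
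\[
\frac{2A\Delta_D}{\varepsilon wq}\le\frac{k\,\Delta_D}{16\ln k}.
\]
Finally $b\le2w\ln k\le D/2$, so \eqref{eq:twosizes} gives $\Delta_D\le4k^{-3}(\ln k)\Delta_b$.
\end{proof}

If $x$ is absent from the stream, then $h(x)$ is independent of the table. At least $R$ counters have value at most $L$. With the parameters of Lemma~\ref{lem:thick}, \eqref{eq:avoid} therefore gives
\begin{equation}\label{eq:query}
\PP(\Err_x>L)\le\big(1-(1-2\varepsilon)q\big)^k .
\end{equation}

In the rest of this section $\eta$ is fixed and $k$ is large. All limits are as $k\to\infty$, uniformly in $w\ge2$ and in the stream. Take
\begin{equation}\label{eq:B}
\varepsilon=\frac14,\qquad B=\Big\lfloor\frac1a\ln\frac{k}{256\ln^2k}\Big\rfloor,
\end{equation}
and let $b=\lfloor(1-\eta)\beta\rfloor$. Then \eqref{eq:cond} holds, $A/\beta\to1$, $B/\beta\to1$ and $1\le b\le B$. With probability $1-o(1)$, the event $\Omega$ holds and $\Err_x\le L$.

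Let buffer I receive the regular arrivals and perform a full round at each of the times $\tau_1,\ldots,\tau_L$. By induction, it never holds more arrivals of any key than the level buffer does. So each of its rounds removes at most $A+1$ arrivals, and in total it removes at least as many arrivals as the level buffer. By Lemma~\ref{lem:compare}, at most $\Delta_b$ of its rounds remove $b$ or more arrivals. Together with Lemma~\ref{lem:thick}, this yields
\[
(B+1)(L-k^{-2}\Delta_b)\le bL+(A+1-b)\Delta_b .
\]
Consequently
\[
L\le\frac{A+1-b+(B+1)k^{-2}}{B+1-b}\,\Delta_b=(1+o(1))\Delta_b .
\]
The upper bound of the theorem thus holds with probability $1-o(1)$.

\subsection{Step 3: Lower bound}

We apply Step 1 again with new parameters. Write $\Lambda=\ln k$, and take
\[
R=\lceil w\sqrt\Lambda\,\rceil,\qquad A=\lceil(1+\eta/2)\beta\rceil,\qquad b=\lceil(1+\eta)\beta\rceil,\qquad D=\lceil\Lambda\beta\rceil .
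\]
A pool is now good if it satisfies \eqref{eq:good}. We have $\ln(em/R)\le\Lambda$, $aA\ge(1+\eta/2)\Lambda$ and $A\ln(eD/A)=O(w\Lambda\ln\Lambda)=o(R\Lambda)$. So \eqref{eq:goodprob} is at most $k^{-\eta/4}$. As $D/A=O(\Lambda)$, \eqref{eq:Omega} shows that $\PP(\Omega)\to1$.

Let $R_0=\lceil\eta w/2\rceil\le R$, and let $\theta$ be the $R_0$-th smallest value in $c_N$. Then $\theta\le L$. Fewer than $\eta w/2$ counters have value below $\theta$, and $h(x)$ contains each of them with probability $1/w$. Hence
\begin{equation}\label{eq:theta}
\PP(\Err_x<\theta)\le\eta/2 .
\end{equation}
It remains to show that $\theta\ge(1-o(1))\Delta_b$ with probability $1-o(1)$.

\medskip
\noindent\underline{\textit{Step 3a: Most groups meet every small set of counters.}}
Let $H(\gamma)=-\gamma\ln\gamma-(1-\gamma)\ln(1-\gamma)$, and fix $\gamma\in(0,\eta/4]$ with $H(\gamma)\le\eta^2/24$. Call a set of $b$ keys \emph{spread} if every set of $R_0$ counters meets $h(z)$ for more than $\gamma\beta$ of its keys $z$. Put $g=\lfloor\gamma\beta\rfloor$. Since $b\le3\beta\le6R_0\Lambda/\eta$, we have $\binom bg\le e^{bH(\gamma)}\le k^{\eta R_0/4}$. Also $a(b-g)\ge(1+3\eta/4)\Lambda$. A fixed set of $b$ keys therefore fails to be spread with probability at most
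\[
\binom m{R_0}\binom bg e^{-aR_0(b-g)}\le\Big(\frac{2ek}\eta\cdot k^{\eta/4}\cdot k^{-1-3\eta/4}\Big)^{R_0}\le\frac{2e}\eta\,k^{-\eta/2}=:p' .
\]
By Markov's inequality, with probability at least $1-\sqrt{p'}$, all but at most $\sqrt{p'}\,\Delta_b$ groups of the Misra--Gries buffer with threshold $b$ have a spread set of keys. We work on the intersection of this event with $\Omega$.

\medskip
\noindent\underline{\textit{Step 3b: A buffer with few rounds.}}
Let $\mathcal X$ consist of $\mathcal E$ and the late arrivals of level at most $\theta$. Put $X=|\mathcal X|$, and let $X_z$ be the number of arrivals of the key $z$ in $\mathcal X$. By \eqref{eq:twosizes} and the choice of $R$ and $D$,
\begin{equation}\label{eq:X}
X\le2A\Delta_D+\theta R=o(\beta)\,(\Delta_b+\theta).
\end{equation}
A late arrival $s\le\tau_\theta$ has level less than $\theta$. So every arrival up to time $\tau_\theta$ is either regular or in $\mathcal X$.

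Up to time $\tau_\theta$, send the regular arrivals to the level buffer, and send the others to a Misra--Gries buffer with threshold $b-A$. Let buffer II be the union of the two. It contains fewer than $b$ keys at the end of every step, and its number of rounds satisfies
\[
\rho(t)\le L(t)+Y,\qquad Y:=\lfloor X/(b-A)\rfloor .
\]
Let buffer I be the Misra--Gries buffer with threshold $b$. It removes the oldest arrivals first. So if it ever removes the arrival $s$ of a key $z$, it does so in round number $n^{\rm I}_z(s)+\Delta_b(s)$.

\medskip
\noindent\underline{\textit{Step 3c: Counting the later groups.}}
Choose a set $W$ of $R_0$ counters with $c_N\le\theta$ on $W$. Let $z$ be a key such that $h(z)$ meets $W$. Every arrival of $z$ has level at most $\theta$. Hence it either belongs to $\mathcal X$, or is regular and occurs by time $\tau_\theta$.

Let $s$ be a regular arrival of $z$. It is not late, so $L(s)\le\lambda(s)$. At the end of step $s$, the arrivals of $z$ in the level buffer have distinct levels in $(L(s),\lambda(s)]$. Thus $n^{\rm II}_z(s)\le\lambda(s)-L(s)+X_z$, and Lemma~\ref{lem:compare} gives
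\[
n^{\rm I}_z(s)+\Delta_b(s)\le\lambda(s)+X_z+Y\le\theta+Y+X_z .
\]
Consider the groups of buffer I with index greater than $\theta+Y$. At most $X_z$ of them contain a regular arrival of $z$, and at most $X_z$ contain another arrival of $z$. Summing over $z$, these groups contain at most $2X$ arrivals whose keys meet $W$. A spread group contains more than $\gamma\beta$ such arrivals. Therefore
\[
\Delta_b\le\theta+\frac X{b-A}+\frac{2X}{\gamma\beta}+\sqrt{p'}\,\Delta_b .
\]
Since $b-A\ge\eta\beta/2-1$, it follows from \eqref{eq:X} that $\Delta_b\le\theta+o(1)(\Delta_b+\theta)$. So $\theta\ge(1-o(1))\Delta_b$. By \eqref{eq:theta} and Step 2, the two bounds of the theorem fail with total probability at most $\eta/2+o(1)$. \hfill$\square$

\section{Proof of Theorem \ref{thm:tail}}

Deleting the arrivals of $x$ does not increase any $r_\ell$. By \eqref{eq:absent}, we may therefore assume that $x$ is absent. Apply Lemma~\ref{lem:thick} with $b=B+1$. The arrivals of one level have distinct keys. So a level with at least $B+1$ arrivals has at least $B+1-\ell$ arrivals outside the $\ell$ most frequent keys. On $\Omega$, using \eqref{eq:residual}, we obtain for every $0\le\ell\le B$ that
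\[
L\le\frac{r_\ell}{B+1-\ell}+k^{-2}\Delta_{B+1}\le(1+k^{-2})\frac{r_\ell}{B+1-\ell}.
\]
The claim follows from \eqref{eq:query} and the bound on $\PP(\Omega^c)$. For $\varepsilon=1/4$, the two terms are at most $e^{-kq/2}$ and $e^{-kwq/128}$, and $w\ge2$. \hfill$\square$

\section{Proof of Theorem \ref{thm:anytime}}

We use the standard device of stitching bounds over geometric epochs with summable failure probabilities; see, for example, \cite{HRMS,PRS}. The statement is empty unless $k>1400\ln^2k$, so we may assume $\ln k\ge2$. For $j\ge0$ put
\[
N_j=\lfloor(1+1/k)^j\rfloor,\qquad Z_j=256\big(\ln(1/\delta)+\ln(j+2)+\ln^2k\big).
\]
For each $j$ with $Z_j<k$, let $B_j=\lfloor a^{-1}\ln(k/Z_j)\rfloor$. Then $ke^{-aB_j}\ge Z_j\ge256\ln^2k$. Apply Theorem~\ref{thm:tail} with $\varepsilon=1/4$ and $\ell=0$ to the first $N_j$ arrivals, omitting those of $x$. It gives
\begin{equation}\label{eq:epoch}
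\Phi_x(N_j)\le(1+k^{-2})\frac{N_j}{B_j+1}\le(1+k^{-2})\frac{aN_j}{\ln(k/Z_j)}
\end{equation}
except with probability $2e^{-Z_j/64}\le2\delta^4(j+2)^{-4}$. If $B_j=0$, then \eqref{eq:epoch} holds trivially. These failure probabilities sum to less than $\delta$.

Suppose that \eqref{eq:epoch} holds for all such $j$, and let $t$ satisfy $Z(t)<k$. Take the least $j$ with $(1+1/k)^j\ge t$. Then $t\le N_j\le(1+1/k)t$ and $j+2\le3k\ln(et)$. Since $\ln(3k)\le\ln^2k$ and $512e<1400$, we have $eZ_j\le Z(t)<k$. The function $\Phi_x$ is nondecreasing, so \eqref{eq:absent} gives
\[
\Err_x(t)\le\Phi_x(N_j)\le\frac{(1+1/k)^2\,at}{\ln(k/Z_j)}\le\frac{at}{\ln(k/Z_j)-1}\le\frac{at}{\ln(k/Z(t))}.
\]
The third inequality uses $(1+1/k)^{-2}\ge1-2/k$ and $2\ln k\le k$. \hfill$\square$

\section{Proof of Theorem \ref{thm:conj}}

\noindent\underline{\textit{Step 1: Part (i).}}
For distinct keys, $\Delta_b=\lfloor N/b\rfloor$. Theorem~\ref{thm:main} then gives $\mathsf D(N)\ge(1-o(1))N/\beta$. As $\mathsf D(N)\le\mathsf W(N)$, it remains to bound $\mathsf W(N)$ from above.

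We first check \eqref{eq:CM} for both layouts. By \eqref{eq:absent}, $\Err_x\le\min_{v\in h(x)}S_v$, where $S_v=\sum_{z\ne x}f_z(N)\mathbf 1\{v\in h(z)\}$. The variables $S_v$ are negatively associated, are independent of $h(x)$, and have mean at most $N/w$. Markov's inequality yields $\PP(\Err_x>uN/w)\le u^{-k}$ for all $u>0$.

Take $B$ as in \eqref{eq:B} and put $T=(1+k^{-2})N/(B+1)=(1+o(1))N/\beta$. By Theorem~\ref{thm:tail},
\[
\EE\,\Err_x\le T+\frac{2N}w\,\PP(\Err_x>T)+\frac Nw\int_2^\infty u^{-k}\,du\le T+\frac Nw\big(4e^{-4\ln^2k}+2^{1-k}\big).
\]
Since $1/w\le(\ln k)/\beta$, the last term is $o(N/\beta)$.

\medskip
\noindent\underline{\textit{Step 2: A periodic stream.}}
Now let $m=50$ and $k=48$. For a key $z$, the set $O(z)=V\setminus h(z)$ is uniform among the $1225$ pairs of counters. It meets a given pair with probability $p=97/1225$.

If two consecutive arrivals omit disjoint pairs, then together they touch every counter, and they raise the minimum of the table by at least one. Consider the stream $1,2,3,4,1,2,3,4,\ldots$. Every counter is at least $N/2-1$ at time $N$, provided that
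\[
O(1)\cap O(2)=O(3)\cap O(4)=\emptyset\qquad\text{or}\qquad O(2)\cap O(3)=O(4)\cap O(1)=\emptyset .
\]
If both conditions fail, then the pair omitted by one of the four keys meets the pairs omitted by both of its cyclic neighbours. This has probability at most $4p^2$. Querying an absent key, we obtain
\[
\liminf_{N\to\infty}\frac{\mathsf W(N)}N\ge\frac{1-4p^2}2>0.487 .
\]

\medskip
\noindent\underline{\textit{Step 3: Distinct keys.}}
On an infinite stream of distinct keys, the pairs $O_t=O(x_t)$ are i.i.d. Suppose that the maximum of the table rises to $i$ at time $s$. For $t\ge s$, the counters in $O_s\cap\dots\cap O_t$ are still below $i$ at time $t$. Hence the arrival $t+1$ can raise the maximum to $i+1$ only if $O_{t+1}$ contains this intersection. The waiting time until the next rise is therefore at least
\[
\xi=\begin{cases}1&\text{if }O_{s+1}=O_s,\\ 3&\text{if $O_s\cap O_{s+1}$ is a single counter that is not in $O_{s+2}$},\\ 2&\text{otherwise.}\end{cases}
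\]
Conditionally on the history up to time $s$, the variable $\xi$ has a fixed law with mean
\[
2-\frac1{1225}+\frac{96}{1225}\cdot\frac{48}{50}>2.074 .
\]
Its value is known by time $s+\xi$, and hence by the time of the next rise. So the variables $\xi$ attached to successive rises are i.i.d. The error is at most the maximum of the table, and the elementary renewal theorem gives
\[
\limsup_{N\to\infty}\frac{\mathsf D(N)}N\le\frac1{2.074}<0.483 .
\]
\hfill$\square$

\appendix
\section{Technical proofs}

\subsection*{Proof of Corollary \ref{cor:flat}}
Fix $\eta\in(0,1/2)$. By \eqref{eq:residual} and the hypothesis,
\[
\Delta_{\lceil(1+\eta)\beta\rceil}\ge\frac{r}{\lceil(1+\eta)\beta\rceil},\qquad
\Delta_{\lfloor(1-\eta)\beta\rfloor}\le\frac{r_{\lfloor\eta\beta\rfloor}}{\lfloor(1-\eta)\beta\rfloor-\lfloor\eta\beta\rfloor}=\frac{(1+o(1))\,r}{(1-2\eta)\beta}.
\]
Apply Theorem~\ref{thm:main} and let $\eta$ tend to $0$. \hfill$\square$

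\subsection*{Proof of Proposition \ref{prop:lower}}
The rows are independent. So, given $h(x)$, a set of $B$ other keys covers $h(x)$ with probability $(1-q)^k$. Part (i) now follows from \eqref{eq:onesided}.

For (ii), concatenate $n$ blocks, where block $j$ consists of $B$ new keys, each repeated $k^j$ times. Block $j$ ends at a time $t<Bk^j/(1-1/k)$. If its keys cover $h(x)$, then $\Err_x(t)\ge k^j\ge(1-1/k)t/B$. Given $h(x)$, these $n$ covering events are independent. \hfill$\square$

\subsection*{Proof of Corollary \ref{cor:exp}}
Apply Theorem~\ref{thm:tail} with $B=\lceil(1+k^{-2})yw\rceil$, $\ell=0$ and $\varepsilon=\min\{k,w\}^{-1/3}$. Then $q\to e^{-y}$ and $\varepsilon^2k\ge k^{1/3}$, so \eqref{eq:cond} eventually holds. The first term of the bound is $(1-e^{-y}+o(1))^k$. The second is at most $\exp(-kw^{1/3}q/8)$, which is negligible in comparison. For the lower bound, which holds for every table satisfying \eqref{eq:onesided}, apply Proposition~\ref{prop:lower}(i) with $B=\lceil yw\rceil-1$. \hfill$\square$

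\end{document}
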